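\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ivis}{\mathfrak{I}_{\rm vis}}

\begin{document}
\title{Definability of Inertia/Decomposition Groups without Lifts}
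\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over an arbitrary field, the mod-$\ell^n$ minimized decomposition groups of visible valuations form a first-order definable family in the language of C-pairs modulo $\ell^n$. No data modulo a higher power of $\ell$ are used. The same holds for inertia groups once the field contains $\mu_{2\ell^n}$, and we show that this hypothesis is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{local theory} of birational anabelian geometry asks how to find the inertia and decomposition groups of valuations inside a Galois group. This paper determines how much of the Galois group, and how many roots of unity, are needed to answer that question modulo $\ell^n$ by first-order formulas about commuting pairs.

For maximal pro-$\ell$ Galois groups, valuations are detected by the rigid elements of {\sc Ware} \cite{War81} and {\sc Arason-Elman-Jacob} \cite{AEJ87}; see for instance \cite{EK98}. The use of the much smaller \emph{abelian-by-central} quotients goes back to {\sc Bogomolov} \cite{Bog91} and {\sc Bogomolov-Tschinkel} \cite{BT02}, with mod-$\ell$ versions in \cite{MMS04}, \cite{EM12}. The mod-$\ell^n$ theory is due to {\sc Topaz} \cite{Top17}, who then made it first-order in \cite{Top16}. The latter paper is our starting point.

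For $1<n<\infty$, these last two works lose precision. To find inertia and decomposition groups modulo $\ell^n$, they use the abelian-by-central group modulo $\ell^N$ and assume $\mu_{2\ell^N}\subset K$, where $N\geq \mathbf{R}(n)$ for an explicit number $\mathbf{R}(n)>\ell^{18n-17}$. The later account \cite{Top19} needs neither, but it treats only the coefficient rings $\Z/\ell$ and $\Z_\ell$.

We show that no precision has to be lost. A better bound in the criterion of \cite{Top16} cannot achieve this, since that criterion fails for $N<2n-1$. We give different formulas, which work with $N=n$. For decomposition groups they work over every field. For inertia groups they need $\mu_{2\ell^n}$, and with fewer roots of unity no formula works in general, however large $N$ is taken. As an application, we reduce the mod-$\ell^n$ reconstruction problem for function fields to the mod-$\ell$ one.

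\subsection{Minimized Galois Theory}
Fix a prime $\ell$ and an integer $n\geq1$. Put $\Lambda_m=\Z/\ell^m$ and $\Lambda_\infty=\Z_\ell$. We call $m$ the \emph{level}; all levels are finite except in Theorem \ref{D}(1). The characteristic of a field $K$ is unrestricted, and $\mu_r\subset K$ means that $X^r-1$ splits over $K$. Following \cite{Top17}, put
\[ \g^m(K):=\Hom(K^\times/\pm1,\Lambda_m). \]
This is the group $\Hom(K^\times,\Lambda_m)$ of \cite{Top16} if $\ell$ is odd or $\mu_{2\ell^m}\subset K$. For $j\leq m$ let $\pi_j:\g^m(K)\to\g^j(K)$ be reduction. We write $\bar\sigma=\pi_1\sigma$ and $\bar\Sigma=\pi_1(\Sigma)$.

For $\sigma,\tau\in\g^m(K)$, define a function on $K\smallsetminus\{0,1\}$ by
\[ [\sigma,\tau](x):=\sigma(x)\tau(1-x)-\sigma(1-x)\tau(x). \]
The bracket is bilinear and alternating. One calls $(\sigma,\tau)$ a {\bf C-pair} if $[\sigma,\tau]=0$, and a subset is a {\bf C-set} if the bracket vanishes on it. The {\bf centralizer} of $\Sigma\subset\g^m(K)$ is the subgroup
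\[ \Cen(\Sigma):=\{\tau\in\g^m(K) : [\sigma,\tau]=0 \text{ for all }\sigma\in\Sigma\}, \]
and $\Cen(\g^m(K))$ is the {\bf center} of $\g^m(K)$.

\begin{remark}
Suppose that $\Char K\neq\ell$ and $\mu_{2\ell^n}\subset K$. Kummer theory identifies $\g^n(K)$ with the maximal abelian Galois group of $K$ of exponent $\ell^n$. The C-pairs are then the pairs having commuting preimages in the mod-$\ell^n$ abelian-by-central Galois group \cite[Fact 1.2]{Top16}. In this case our formulas can be read in that group.
\end{remark}

\subsection{Visible Valuations}
A valuation $v$ of $K$, possibly trivial and taken up to equivalence, has ring $\Oc_v$, maximal ideal $\mf_v$, units $U_v$, principal units $U_v^1$, value group $vK$ and residue field $Kv$. Its {\bf minimized inertia} and {\bf decomposition} groups are
\[ \I_v^m:=\{\sigma\in\g^m(K):\sigma(U_v)=0\}\ \subset\ \D_v^m:=\{\sigma\in\g^m(K):\sigma(U_v^1)=0\}. \]
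As in \cite{Top16}, $v$ is {\bf $m$-visible} if it has the following properties.
\begin{enumerate}
\item[(V1)] The only $\ell$-divisible convex subgroup of $vK$ is $0$.
\item[(V2)] The bracket on $\g^m(Kv)$ is not identically zero.
\item[(V3)] Every valuation $w$ of $Kv$ with $\D_w^m=\g^m(Kv)$ has $\I_w^m=0$.
\end{enumerate}
Let $\Ivis^m(K)$ be the union of the $\I_v^m$ over all $m$-visible $v$.

\subsection{The Language of C-pairs}
We work in the structure $(\g^n(K);\Cc^n)$, an abelian group with a binary relation $\Cc^n$ for the C-pairs. In contrast, \cite{Top16} works in the two-sorted structure
\[ \mathcal{S}^N_n(K):=(\g^N(K),\g^n(K);\Cc^N,\Cc^n,\pi_n). \]
Its first main theorem states that, if $N\geq\mathbf{R}(n)$ and $\mu_{2\ell^N}\subset K$, then $\sigma\in\Ivis^n(K)$ is equivalent to the following condition.
\begin{enumerate}
\item[($\mathrm{L}_N$)] There are $\sigma'\in\g^N(K)$ and $\tau_1',\tau_2'\in\Cen(\sigma')$ with $\pi_n\sigma'=\sigma$ and $[\pi_n\tau_1',\pi_n\tau_2']\neq0$.
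\end{enumerate}
Its other main theorems define the groups $\I_v^n$ and $\D_v^n$ under the same hypotheses.

\subsection{Main Theorem -- Defining Inertia}
Our first result dispenses with the sort $\g^N(K)$. In exchange, the two witnesses must fail to be a C-pair already modulo $\ell$.

\begin{maintheorem}\label{A}
Let $K$ be a field with $\mu_{2\ell^n}\subset K$, and let $\Sigma\subset\g^n(K)$. The following are equivalent:
\begin{enumerate}
\item $\Sigma\subset\I_v^n$ for some $n$-visible valuation $v$.
\item There are $\tau_1,\tau_2\in\Cen(\Sigma)$ such that $(\ell^{n-1}\tau_1,\tau_2)$ is not a C-pair.
\end{enumerate}
In particular, $\Ivis^n(K)$ is defined in $(\g^n(K);\Cc^n)$ by the formula
\[ \exists\tau_1\exists\tau_2\ \big(\Cc^n(\sigma,\tau_1)\wedge\Cc^n(\sigma,\tau_2)\wedge\neg\,\Cc^n(\ell^{n-1}\tau_1,\tau_2)\big). \]
\end{maintheorem}

\subsection{Main Theorems -- Defining Decomposition}
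Call $\sigma\in\g^n(K)$ a {\bf decomposition parameter} if the groups $D=\Cen(\sigma)$ and $Z=\Cen(D)$ satisfy:
\begin{enumerate}
\item[(P1)] $\ell^{n-1}Z\neq\ell^{n-1}D$.
\item[(P2)] $\Cen(\sigma')=D$ for every $\sigma'\in Z$ with $\ell^{n-1}\sigma'=\ell^{n-1}\sigma$.
\end{enumerate}
This is a first-order condition on $\sigma$, given by a formula that depends only on $\ell^n$.

\begin{maintheorem}\label{B}
Let $K$ be an arbitrary field, and let $D\subset\g^n(K)$. The following are equivalent:
\begin{enumerate}
\item $D=\D_v^n$ for some $n$-visible valuation $v$.
\item $D=\Cen(\sigma)$ for some decomposition parameter $\sigma$.
\end{enumerate}
The valuation in (1) is determined by $D$.
\end{maintheorem}

Thus a single parameter suffices for every visible valuation. To recover inertia groups as well, call $(I,D)$ a {\bf polar pair} in $\g^n(K)$ if
\[ I=\Cen(D),\qquad D=\Cen(I),\qquad I\subsetneq D,\qquad I\text{ is a free $\Lambda_n$-module}. \]
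Every $\Lambda_n$-module is a direct sum of cyclic ones, so freeness is the first-order condition $I[\ell]=\ell^{n-1}I$.

\begin{maintheorem}\label{C}
Let $K$ be an arbitrary field.
\begin{enumerate}
\item Let $v$ be $n$-visible and let $1\leq e\leq n$. If $e=1$, or if $\mu_{2\ell^e}\subset Kv$, then $\pi_e(\Cen(\D_v^n))=\I_v^e$.
\item The polar pairs are exactly the pairs $(\I_v^n,\D_v^n)$ with $v$ an $n$-visible valuation such that $\Cen(\D_v^n)=\I_v^n$.
\end{enumerate}
In particular, if $\mu_{2\ell^n}\subset K$, then $v\mapsto(\I_v^n,\D_v^n)$ is a bijection from the $n$-visible valuations to the polar pairs.
\end{maintheorem}

\subsection{Optimality}
Since Theorem \ref{B} needs no roots of unity, one might hope to remove them from Theorems \ref{A} and \ref{C} too, perhaps by allowing a higher level. This is impossible.

\begin{maintheorem}\label{D}
The following hold.
\begin{enumerate}
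\item Let $1\leq e<n$. There is a field $K\supset\mu_{2\ell^e}$ with an $n$-visible valuation $v$ such that, for all $n\leq N\leq\infty$, some automorphism of $\mathcal{S}^N_n(K)$ preserves $\D_v^n$ and moves an element of $\I_v^n$ out of $\Ivis^n(K)$. Hence $\Ivis^n(K)$ is not $\varnothing$-definable in any $\mathcal{S}^N_n(K)$.
\item Let $n\leq N<\infty$. Condition $(\mathrm{L}_N)$ defines $\Ivis^n(K)$ for all fields $K\supset\mu_{2\ell^N}$ if and only if $N\geq2n-1$.
\end{enumerate}
\end{maintheorem}

\subsection{Quasi-Divisorial Valuations}
Consider fields of the following two kinds.
\begin{enumerate}
\item[(i)] $K$ is a function field of transcendence degree $d$ over an algebraically closed field $k$. Following {\sc Pop} \cite{Pop10}, $v$ is {\bf quasi-divisorial} if it satisfies (V1), $vK/vk\cong\Z$, and $\trdeg(Kv|kv)=d-1$.
\item[(ii)] $K$ is finitely generated of Kronecker dimension $d$. Here we use the same word for the valuations with $vK\cong\Z$ whose residue field has Kronecker dimension $d-1$.
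\end{enumerate}

\begin{maintheorem}\label{E}
Let $K$ be as in (i) or (ii), with $d\geq2$, and let $I,D\subset\g^n(K)$. The following are equivalent:
\begin{enumerate}
\item $(I,D)=(\I_v^n,\D_v^n)$ for a quasi-divisorial valuation $v$.
\item $(I,D)$ is a polar pair, $I$ has rank $1$, and $I\subset I'$ for some polar pair $(I',D')$ with $I'$ of rank $d-1$.
\end{enumerate}
\end{maintheorem}

Condition (2) is first-order, because by Theorems \ref{B} and \ref{C} every polar pair has the form $(\Cen(\Cen(\sigma)),\Cen(\sigma))$. Working without loss of precision also has a global consequence. Give $\g^n(K)$ the topology of pointwise convergence.

\begin{maintheorem}\label{F}
Let $K$ be as in (i), with $d\geq2$ and $\Char K\neq\ell$. If a continuous automorphism of $(\g^n(K);\Cc^n)$ acts by a scalar on $\g^n(K)/\ell=\g^1(K)$, then it is multiplication by an element of $\Lambda_n^\times$.
\end{maintheorem}

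Corollary \ref{cor} applies this to the reconstruction of function fields from Milnor K-theory modulo $\ell^n$.

The only substantial input from earlier local theories is the classification of C-pairs modulo $\ell$ (Theorem \ref{modl}). The main new step is Proposition \ref{core}: a suitably coarse valuation, found modulo $\ell$, has a decomposition group containing a given C-pair at its full level. One can then pass to the residue field, divide by $\ell$, and repeat.

\section{Minimized Decomposition Theory and C-pairs}

In this section and the next, $K$ is an arbitrary field.

\subsection{Residue Fields}
For $\sigma\in\D_v^m$, let $\sigma_v\in\g^m(Kv)$ be the character induced on $U_v/U_v^1$. The next lemma is essentially contained in \cite[Lemmas 2.1, 2.2]{Top16}. We often use it without comment.

\begin{lemma}\label{res}
Let $v$ be a valuation of $K$.
\begin{enumerate}
\item The map $\D_v^m\to\g^m(Kv)$ is surjective with kernel $\I_v^m$. For a valuation $w$ of $Kv$, the preimages of $\I_w^m$ and $\D_w^m$ are $\I_{w\circ v}^m$ and $\D_{w\circ v}^m$.
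\item For $\sigma,\tau\in\D_v^m$, one has $[\sigma,\tau]=0$ if and only if $[\sigma_v,\tau_v]=0$. In particular $[\I_v^m,\D_v^m]=0$.
\item $\I_v^m$ is a free $\Lambda_m$-module, and $\pi_j(\I_v^m)=\I_v^j$ for $j\leq m$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $vK$ is torsion-free, the sequence $1\to Kv^\times/\pm1\to K^\times/\pm U_v^1\to vK\to0$ stays exact modulo $\ell^m$. Dualizing gives the first assertion of (1). The second holds because $U_{w\circ v}$ and $U^1_{w\circ v}$ are the preimages in $U_v$ of $U_w$ and $U_w^1$.

If $x$ and $1-x$ are both units, then $[\sigma,\tau](x)$ is the value of $[\sigma_v,\tau_v]$ at the residue of $x$. Otherwise one of $x$, $1-x$, $(1-x)/(-x)$ lies in $U_v^1$, and $[\sigma,\tau](x)=0$. This proves (2).

Finally, elements of $vK$ forming a basis of $vK/\ell$ form a $\Lambda_m$-basis of $vK/\ell^m$ for every $m$. So $\I_v^m$ is a product of copies of $\Lambda_m$, compatibly with reduction. This gives (3).
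\end{proof}

\subsection{Change of Level}
For $j\leq m$, the injection $\iota:\Lambda_j\to\Lambda_m$, $a\mapsto\ell^{m-j}a$, identifies $\g^j(K)$ with the $\ell^j$-torsion of $\g^m(K)$. For $\rho\in\g^j(K)$ and $\tau\in\g^m(K)$ one has
\begin{equation}\label{iota}
\iota\pi_j\tau=\ell^{m-j}\tau,\qquad [\iota\rho,\tau]=\iota[\rho,\pi_j\tau].
\end{equation}
In particular, $\ell^{m-1}\tau$ and $\bar\tau$ determine each other. Note also that if $\g^m(K)$ is cyclic modulo its center, then it is a C-set.

\begin{lemma}\label{level}
Let $j\leq m$, and let $Z$ be the center of $\g^m(K)$.
\begin{enumerate}
\item The cokernel of $\pi_j:\g^m(K)\to\g^j(K)$ is cyclic. It is zero if $\mu_{2\ell^m}\subset K$.
\item If $\dim\g^1(K)\leq1$, then $\g^m(K)$ is a C-set.
\item If $\bar Z=\pi_1(\g^m(K))$, then $\g^m(K)$ is a C-set.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A=K^\times/\pm1$. The map $\pi_j$ is Pontryagin dual to the map $A/\ell^j\to A/\ell^m$, $x\mapsto x^{\ell^{m-j}}$. The kernel of the latter is the image of the cyclic group $A[\ell^{m-j}]$, which consists of $\ell^j$-th powers if $\mu_{2\ell^m}\subset K$. This proves (1).

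In (2), the $\ell$-torsion of $\g^m(K)$ is cyclic, so $\g^m(K)$ is cyclic.

In (3) we may assume $m\geq2$. By hypothesis $\g^m(K)=Z+\iota\g^{m-1}(K)$, while $\ell\g^m(K)=\iota\pi_{m-1}\g^m(K)$. So for $Q=\g^m(K)/Z$, the group $Q/\ell Q$ is a quotient of the cokernel of $\pi_{m-1}$. It is cyclic by (1), and hence so is $Q$.
\end{proof}

\subsection{The Main Theorem of C-pairs Modulo \texorpdfstring{$\ell$}{l}}
We quote the following result. It is the level one case of \cite[Theorem 3]{Top17}; see also \cite[Theorem 2.6]{Top19}. It makes no assumption on the characteristic or on roots of unity.

\begin{theorem}\label{modl}
If $(\sigma,\tau)$ is a C-pair in $\g^1(K)$, then $K$ has a valuation $w$ such that $\sigma,\tau\in\D_w^1$ and $\sigma_w,\tau_w$ are linearly dependent.
\end{theorem}

\section{Valuative Subsets}

We write $u\leq v$ if $u$ is a coarsening of $v$, and $u<v$ if it is a proper one. In that case $\I_u^m\subset\I_v^m\subset\D_v^m\subset\D_u^m$. The image in $uK$ of an $\ell$-divisible convex subgroup of $vK$ is again $\ell$-divisible and convex. It follows that (V1) is preserved under composition of valuations, and under suprema of chains of valuations.

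\subsection{Comparability of Valuations}
We begin with a standard consequence of approximation; compare \cite[Lemmas 3.1, 3.4]{Top16}.

\begin{lemma}\label{approx}
If $v_1,v_2$ are incomparable valuations with finest common coarsening $u$, then $\D_{v_1}^m\cap\D_{v_2}^m\subset\I_u^m$. In particular, this intersection is a C-set.
\end{lemma}
\begin{proof}
The valuations $w_i$ induced by $v_i$ on $Ku$ are non-trivial and independent. By the approximation theorem \cite[Theorem 2.4.1]{EP05}, $U_{w_1}^1U_{w_2}^1=Ku^\times$. Hence $U_{v_1}^1U_{v_2}^1=U_u$.
\end{proof}

A subset $\Sigma\subset\g^m(K)$ is {\bf valuative} if $\Sigma\subset\I_w^m$ for some $w$. Let $v_\Sigma$ be the coarsening of $w$ by the largest convex subgroup of $wK$ killed by $\Sigma$. It satisfies (V1), its inertia group contains $\Sigma$, and that of no proper coarsening does. If also $\Sigma\subset\I_{w'}^m$, then by Lemma \ref{approx} the inertia group of the finest common coarsening of $v_\Sigma$ and $w'$ contains $\Sigma$. So $v_\Sigma\leq w'$. Thus $v_\Sigma$ is the coarsest valuation whose inertia group contains $\Sigma$.

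\begin{lemma}\label{one}
If $v$ satisfies (V1), there is $\sigma\in\I_v^m$ with $v=v_{\bar\sigma}$. In particular $v=v_{\I_v^m}$.
\end{lemma}
\begin{proof}
By (V1), the images in $vK/\ell$ of the non-trivial convex subgroups of $vK$ form a chain of non-zero subspaces. Choose a strictly decreasing family $(V_i)_{i<\kappa}$ in this chain, indexed by an ordinal, such that every member of the chain contains some $V_i$. Put $V_\kappa=0$ and pick $x_i\in V_i\smallsetminus V_{i+1}$. Looking at the least index in a linear relation shows that the $x_i$ are linearly independent. A linear form equal to $1$ on each $x_i$ gives an element of $\I_v^1$ which kills no non-trivial convex subgroup. Lift it to $\I_v^m$.
\end{proof}

Decomposition groups lead in the same way to a \emph{finest} valuation.

\begin{lemma}\label{finest}
Suppose that $T\subset\g^m(K)$ is not a C-set.
\begin{enumerate}
\item Among the valuations $v$ satisfying (V1) and $T\subset\D_v^m$, there is a finest one, denoted $v^T$.
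\item Let $v=v^T$. If $w$ is a valuation of $Kv$ such that $\D_w^m$ contains the image of $T$, then $\I_w^m=0$.
\item Let $u$ satisfy (V1) and (V2), and take $T=\D_u^m$. Then $v=v^T$ is an $m$-visible refinement of $u$ with $\D_v^m=\D_u^m$. If $u$ is $m$-visible, then $v=u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The valuations in (1) include the trivial one and form a chain by Lemma \ref{approx}. The maximal ideal of their supremum is the union of their maximal ideals, so the supremum belongs to the chain.

In (2), replace $w$ by $v_{\I_w^m}$, which has the same inertia group and satisfies (V1). Then $w\circ v$ belongs to the chain, so $w$ is trivial.

In (3), $u\leq v$ gives $\D_v^m=T$. So $v$ satisfies (V2), and it satisfies (V3) by (2). Write $v=w\circ u$; then $\D_w^m=\g^m(Ku)$. If $u$ is $m$-visible, then $\I_w^m=0$. So the convex subgroup $w(Ku)$ of $vK$ is $\ell$-divisible, hence trivial.
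\end{proof}

\subsection{C-pairs and Decomposition Elements}
The following lemma takes care of residue characteristic $\ell$.

\begin{lemma}\label{addmult}
Let $F$ be a field of characteristic $\ell$, and $H\subset F$ an additive subgroup of finite index with $1\notin H$. A homomorphism $\lambda:F^\times\to\Lambda_m$ which vanishes on $1+H$ is zero.
\end{lemma}
\begin{proof}
If $F$ is finite, then $F^\times$ has order prime to $\ell$. Assume that $F$ is infinite. The group $\Hom(F,\Z/\ell)$ is an $F$-vector space under $(x\xi)(b)=\xi(xb)$, and the annihilator $H^\perp$ of $H$ in it is finite. If $x\in F^\times$ and $H+xH\neq F$, there is $\xi\neq0$ with $\xi,x\xi\in H^\perp$. The pair $(\xi,x\xi)$ determines $x$, so there are only finitely many such $x$.

For any other $x\in F^\times$, write $x-1=h-xh'$ with $h,h'\in H$. Then $x(1+h')=1+h$, and $\lambda(x)=0$. So $\ker\lambda$ has finite complement in the infinite group $F^\times$, and must be all of it.
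\end{proof}

The substitution $x+y-xy$ in the next proof is borrowed from \cite[Lemma 3.5]{Top16}, which treats inertia elements. We need it for decomposition elements, and there the second case below requires a separate argument.

\begin{lemma}\label{units}
Let $v$ be a valuation, and let $W\subset\D_v^m$ be a finite subgroup with $W\cap\I_u^m=0$ for all $u<v$. Let $z\mapsto\psi_z$ be a homomorphism $U_v^1\to W$ such that
\begin{equation}\label{psi}
\psi_{1-x}(x)=0\quad\text{for all non-zero }x\in\mf_v.
\end{equation}
Then $\psi=0$.
\end{lemma}
\begin{proof}
Fix a non-zero $y\in\mf_v$ and put $\lambda=\psi_{1-y}$. Let $\Delta$ be the convex subgroup generated by $v(y)$, and let $u<v$ be the corresponding coarsening. It suffices to show that $\lambda$ kills $U_u=v^{-1}(\Delta)$.

\smallskip\noindent\emph{Case 1: $v(y)$ is not the least positive element of $vK$.}
Let $0<v(x)<v(y)$ and put $x'=x+y-xy$. Then $x'\in xU_v^1$ and $1-x'=(1-x)(1-y)$. Since $W$ kills $U_v^1$, \eqref{psi} gives
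\[ 0=\psi_{1-x'}(x')=\psi_{1-x}(x)+\psi_{1-y}(x)=\lambda(x). \]
The group generated by these $x$ contains $U_v$ and $y=x\cdot(y/x)$. So it contains all elements with value in $[0,v(y)]$, and therefore equals $U_u$.

\smallskip\noindent\emph{Case 2: $v(y)$ is the least positive element of $vK$.}
Now $\mf_v=y\Oc_v$ and $U_u=y^{\Z}U_v$. By Case 1, $\psi$ kills $1+\mf_v^2$. Hence the map $b\mapsto\psi_{1-by}$ on $\Oc_v$ induces an additive map $\theta:Kv\to W$, with $\theta(1)=\lambda$.

Suppose that $\lambda\neq0$. Then $Kv$ is not $\ell$-divisible, so it has characteristic $\ell$. The subgroup $H=\ker\theta$ has finite index and does not contain $1$. If $b\in\Oc_v$ has residue in $1+H$, then $\psi_{1-by}=\lambda$, so $\lambda(by)=0$ by \eqref{psi}. Taking $b=1$ gives $\lambda(y)=0$, and it follows that $\lambda_v$ vanishes on $1+H$. By Lemma \ref{addmult}, $\lambda_v=0$. Thus $\lambda\in W\cap\I_u^m=0$, a contradiction.
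\end{proof}

\begin{lemma}\label{cent}
Let $\sigma\in\D_v^m$ be such that $\bar\sigma\notin\I_u^1$ for all $u<v$. Then $\Cen(\sigma)\subset\D_v^m$. In particular, if $v$ satisfies (V1) and $\sigma$ is as in Lemma \ref{one}, then
\[ \Cen(\sigma)=\Cen(\I_v^m)=\D_v^m, \]
and $\Cen(\D_v^m)$ is the preimage in $\D_v^m$ of the center of $\g^m(Kv)$.
\end{lemma}
\begin{proof}
We may assume that $v$ is non-trivial. For $u<v$, the character $\sigma$ takes a unit value on $U_u$, so $a\sigma\in\I_u^m$ only for $a=0$. Given $\rho\in\Cen(\sigma)$, apply Lemma \ref{units} to $W=\Lambda_m\sigma$ and $\psi_z=\rho(z)\sigma$. Condition \eqref{psi} holds because $\sigma(1-x)=0$, whence $\psi_{1-x}(x)=[\sigma,\rho](x)=0$. We obtain $\rho(U_v^1)=0$. The remaining assertions follow from Lemma \ref{res}(2).
\end{proof}

\begin{proposition}\label{core}
Let $(\sigma,\tau)$ be a C-pair in $\g^m(K)$. There is a valuation $v$ of $K$ such that $\Cen(\sigma)\subset\D_v^m$ and such that $\bar\sigma_v,\bar\tau_v\in\g^1(Kv)$ are linearly dependent.
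\end{proposition}
\begin{proof}
If $\bar\sigma,\bar\tau$ are dependent, take the trivial valuation. Otherwise let $P$ be the plane they span. By Theorem \ref{modl} there is a valuation $w$ with $P\subset\D_w^1$ and $P\cap\I_w^1\neq0$. Let $v$ be the coarsest of the finitely many valuations $v_\rho\leq w$ with $0\neq\rho\in P\cap\I_w^1$. Then
\[ P\subset\D_v^1,\qquad P\cap\I_v^1\neq0,\qquad P\cap\I_u^1=0\ \text{ for all }u<v. \]
The middle condition says that $\bar\sigma_v,\bar\tau_v$ are dependent.

We prove that $\pi_j\sigma,\pi_j\tau\in\D_v^j$ for all $j\leq m$, by induction on $j$. This is known for $j=1$. For $j\geq2$ put $f=\pi_j\sigma$, $g=\pi_j\tau$, and
\[ \psi_z=g(z)f-f(z)g\qquad(z\in U_v^1). \]
By induction $f(z),g(z)\in\ell^{j-1}\Lambda_j$. So $\psi$ takes values in $W=\iota P\subset\D_v^j$, and $W\cap\I_u^j=0$ for $u<v$. Moreover $\psi_{1-x}(x)=[f,g](x)=0$. Lemma \ref{units} gives $\psi=0$. As $f,g$ are independent modulo $\ell$, they are $\Lambda_j$-independent, so $f(z)=g(z)=0$.

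Thus $\sigma\in\D_v^m$, and Lemma \ref{cent} gives $\Cen(\sigma)\subset\D_v^m$.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Preliminary Lemmas}
Theorem \ref{A} uses the case $c=0$ of the next lemma, and Theorem \ref{D}(2) uses the case $c=n-1$. The lemma replaces \cite[Lemma 4.1]{Top16}.

\begin{lemma}[Key Lemma]\label{key}
Let $K$ be a field and $0\leq c<m$. Let $\sigma\in\g^m(K)$ and $\tau_1,\tau_2\in\Cen(\sigma)$, and assume that $[\tau_1,\tau_2]\not\equiv0\pmod{\ell^{c+1}}$. Then $K$ has a valuation $v$ such that:
\begin{enumerate}
\item $\pi_{m-c}\sigma\in\I_v^{m-c}$.
\item $\g^j(Kv)$ is not a C-set for some $j\leq c+1$.
\item If $c=0$, then $\bar\tau_1,\bar\tau_2\in\D_v^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $m$, for all fields at once. Proposition \ref{core}, applied to $(\sigma,\tau_1)$, gives a valuation $u$ with $\sigma,\tau_1,\tau_2\in\D_u^m$. By Lemma \ref{res}(2) at the levels $m$ and $c+1$, their images in $\g^m(Ku)$ satisfy the hypotheses. If a valuation $w$ of $Ku$ works for these images, then $w\circ u$ works for $\sigma,\tau_1,\tau_2$. Replacing $K$ by $Ku$, we may therefore assume that $\bar\sigma,\bar\tau_1$ are linearly dependent.

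\smallskip\noindent\emph{Case $\bar\sigma=0$.}
If $c=m-1$, the trivial valuation works. Otherwise write $\sigma=\iota\sigma'$ with $\sigma'\in\g^{m-1}(K)$. By \eqref{iota}, the triple $(\sigma',\pi_{m-1}\tau_1,\pi_{m-1}\tau_2)$ satisfies the hypotheses for $(m-1,c)$. The valuation given by induction works, because $\pi_{m-c}\sigma=\iota\pi_{m-1-c}\sigma'$.

\smallskip\noindent\emph{Case $\bar\sigma\neq0$.}
Write $\tau_1=a\sigma+\tau$ with $\bar\tau=0$. Then $[\tau_1,\tau_2]=[\tau,\tau_2]$ vanishes modulo $\ell$, so $c\geq1$ and $m\geq2$. Write $\tau=\iota\tau'$ with $\tau'\in\g^{m-1}(K)$. By \eqref{iota}, the triple $(\pi_{m-1}\sigma,\tau',\pi_{m-1}\tau_2)$ satisfies the hypotheses for $(m-1,c-1)$. The difference $m-c$ is unchanged, so the valuation given by induction works.

For $m=1$ only the first case occurs, with $c=m-1$. This starts the induction.
\end{proof}

\begin{lemma}\label{center}
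Let $D\subset\g^n(K)$ be a subgroup and put $Z=\Cen(D)$. Assume that $Z\subset D$ and $\bar Z\neq\bar D$. Then $D$ is not a C-set, and $v=v^D$ satisfies $\I_v^n\subset Z$ and $\I_v^1=\bar Z$.
\end{lemma}
\begin{proof}
As $D\not\subset Z$, the group $D$ is not a C-set. From $D\subset\D_v^n$ we get $\I_v^n\subset Z$, so $\I_v^1\subset\bar Z$. Suppose that $\sigma\in Z$ has $\bar\sigma\notin\I_v^1$, and choose $\tau\in D$ with $\bar\tau\notin\bar Z$. Then $\bar\sigma_v,\bar\tau_v$ are linearly independent.

Apply Proposition \ref{core} to $(\sigma_v,\tau_v)$. We get a valuation $w$ of $Kv$ such that $\D_w^n$ contains $\Cen(\sigma_v)$, hence the image of $D$. Since $\bar\sigma_v,\bar\tau_v$ become dependent on the residue field of $w$, we have $\I_w^1\neq0$, and so $\I_w^n\neq0$. This contradicts Lemma \ref{finest}(2).
\end{proof}

\begin{lemma}\label{roots}
Let $v$ be $n$-visible and put $F=Kv$. If $e\geq1$ and $\mu_{2\ell^e}\subset F$, then $\g^e(F)$ is non-zero and has trivial center.
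\end{lemma}
\begin{proof}
By (V2) and Lemma \ref{level}(2), $\dim\g^1(F)\geq2$. Suppose that $\g^1(F)$ has a non-zero central element. Apply Proposition \ref{core} to it and any element independent of it. This gives a valuation $w$ of $F$ with $\D_w^1=\g^1(F)$ and $\I_w^1\neq0$.

Since $-1$ is an $\ell$-th power, every $z\in U_w^1$ then has the form $y^\ell$ with $y\in F$. The polynomial $X^\ell-1$ splits over $F$ and $y^\ell-1\in\mf_w$, so $y/\xi\in U_w^1$ for some root $\xi$ of it. Hence $U_w^1$ is $\ell$-divisible and $\D_w^n=\g^n(F)$. This contradicts (V3).

So $\g^1(F)$ has trivial center. If the center of $\g^e(F)$ were non-zero, it would contain $\iota\rho$ for some non-zero $\rho\in\g^1(F)$. By \eqref{iota} and Lemma \ref{level}(1), $\rho$ would be central.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By \eqref{iota}, the pair $(\ell^{n-1}\tau_1,\tau_2)$ is not a C-pair exactly when $[\bar\tau_1,\bar\tau_2]\neq0$.

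\smallskip\noindent$(1)\Rightarrow(2)$.
The field $Kv$ contains $\mu_{2\ell^n}$. By Lemma \ref{roots}, $\g^1(Kv)$ is not a C-set. The composite $\D_v^n\to\g^n(Kv)\to\g^1(Kv)$ is surjective, so there are $\tau_1,\tau_2\in\D_v^n\subset\Cen(\Sigma)$ with $[\bar\tau_1,\bar\tau_2]\neq0$.

\smallskip\noindent$(2)\Rightarrow(1)$.
Put $T=\{\bar\tau_1,\bar\tau_2\}\subset\g^1(K)$ and $u=v^T$. By Lemma \ref{key} with $m=n$ and $c=0$, each $\sigma\in\Sigma$ is valuative and $T\subset\D_{v_\sigma}^1$. Thus $v_\sigma\leq u$, and so $\Sigma\subset\I_u^n$. Since $\g^1(Ku)$ is not a C-set, neither is $\g^n(Ku)$, by Lemma \ref{level}(1). By Lemma \ref{finest}(3), $u$ has an $n$-visible refinement $v$, and $\Sigma\subset\I_v^n$. \qed

\subsection{Proof of Theorem \ref{B}}
Note that (P1) means $\bar Z\neq\bar D$, and that the equation $\ell^{n-1}\sigma'=\ell^{n-1}\sigma$ in (P2) means $\bar\sigma'=\bar\sigma$.

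\smallskip\noindent$(1)\Rightarrow(2)$.
Choose $\sigma\in\I_v^n$ as in Lemma \ref{one}. By Lemma \ref{cent}, $\Cen(\sigma)=D$, and $Z=\Cen(D)$ is the preimage in $D$ of the center of $\g^n(Kv)$. If $\bar Z=\bar D$, then $\g^n(Kv)$ is a C-set by Lemma \ref{level}(3), contrary to (V2). So (P1) holds.

Let $\sigma'\in Z$ have $\bar\sigma'=\bar\sigma$. Then $\sigma'\in\D_v^n$, and Lemma \ref{cent} gives $\Cen(\sigma')\subset D$. The reverse inclusion holds because $\sigma'\in\Cen(D)$. So (P2) holds.

\smallskip\noindent$(2)\Rightarrow(1)$.
As $\sigma\in D$, we have $\sigma\in Z\subset D$. By (P1), Lemma \ref{center} applies. Put $v=v^D$. Then $\bar\sigma\in\I_v^1$, so there is $\sigma'\in\I_v^n\subset Z$ with $\bar\sigma'=\bar\sigma$. By (P2),
\[ \D_v^n\subset\Cen(\sigma')=D\subset\D_v^n. \]
Thus $D=\D_v^n$. Lemma \ref{finest}(3) shows that $v$ is $n$-visible, and that it is the only $n$-visible valuation with this decomposition group. \qed

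\subsection{Proof of Theorem \ref{C}}
\emph{Proof of (1).}
Put $D=\D_v^n$ and $Z=\Cen(D)$. We saw above that $Z\subset D$, $\bar Z\neq\bar D$ and $v=v^D$. Lemma \ref{center} gives the case $e=1$, and it gives $\I_v^e\subset\pi_eZ$ for all $e\leq n$. Now let $\mu_{2\ell^e}\subset Kv$ and $\sigma\in Z$. Then $[\iota\rho,\sigma_v]=0$ for all $\rho\in\g^e(Kv)$, so $\pi_e\sigma_v$ is central by \eqref{iota}. By Lemma \ref{roots} it is zero, that is, $\pi_e\sigma\in\I_v^e$.

\smallskip\noindent\emph{Proof of (2).}
The pairs in the statement are polar by Lemma \ref{res}(3), Lemma \ref{cent} and (V2). Conversely, let $(I,D)$ be a polar pair. Free $\Lambda_n$-modules are injective, so $D=I\oplus E$ with $E\neq0$.

We claim that $\bar I\neq\bar D$. Otherwise $\ell^{n-1}D=\ell^{n-1}I$, so $\ell^{n-1}E=0$ and $\bar E=0$. Let $\epsilon\in E$ have order $\ell$. Then $[\epsilon,E]=0$ by \eqref{iota}, and $[\epsilon,I]=0$ because $\epsilon\in D$. Hence $\epsilon\in\Cen(D)=I$, which is absurd.

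By Lemma \ref{center}, $v=v^D$ satisfies $\I_v^n\subset I$ and $\ell^{n-1}\I_v^n=\ell^{n-1}I=I[\ell]$. So the free module $\I_v^n$ is a direct summand of $I$ containing $I[\ell]$, which forces $\I_v^n=I$. Then $D=\Cen(\I_v^n)=\D_v^n$ by Lemma \ref{cent}, and $v$ is $n$-visible by Lemma \ref{finest}(3).

The last assertion of the theorem follows from (1) with $e=n$, from (2), and from the uniqueness in Theorem \ref{B}. \qed

\subsection{Proof of Theorem \ref{D}}
\emph{Proof of (1).}
Let $\zeta\in\overline{\Q}$ be a root of unity of order $\ell^e$ if $\ell$ is odd, and of order $2^{e+1}$ if $\ell=2$. Put $a=1-\zeta$. The field $\Q(\zeta)$ contains $\mu_{2\ell^e}$. In it, $a$ is a uniformizer at the prime above $\ell$, and $\zeta$ is not an $\ell$-th power. So $\zeta,a$ are independent modulo $\ell$-th powers.

By Zorn's lemma there is a maximal algebraic extension $k$ of $\Q(\zeta)$ in which they remain independent. They form a basis of $k^\times/\ell$: if $x$ lay outside their span, they would remain independent in $k(\sqrt[\ell]{x})$ by Kummer theory. The $\ell$-primary torsion of $k^\times$ is $\langle\zeta\rangle$. Hence the $\ell$-adic completion of $k^\times/\text{torsion}$ is free of rank one on $a$. This gives a homomorphism $\gamma:k^\times\to\Z_\ell$ with $\gamma(a)=1$ and $\gamma(\zeta)=0$.

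Let $K=k((t))$ and let $v$ be the $t$-adic valuation. The group $U_v^1$ is divisible, so $\D_v^n=\g^n(K)$. Extend $\gamma$ to $K^\times$ so that it kills $t$ and $U_v^1$. Since $\dim\g^1(k)=2$, Lemma \ref{level}(2) shows:
\begin{enumerate}
\item[$(*)$] If $w$ is a valuation of $k$ with $\I_w^n\neq0$, then $\g^m(kw)$ is a C-set for all $m$.
\end{enumerate}

We check that $v$ is $n$-visible. Choose $\chi\in\g^1(k)$ with $\chi(\zeta)=1$. Then $[\chi,\bar\gamma](\zeta)=1$. So $\g^1(k)$ is not a C-set, and by \eqref{iota} neither is $\g^n(k)$. If $\D_w^n=\g^n(k)$, then $\D_w^1=\g^1(k)$ by means of $\iota$. So $\g^1(kw)$ is not a C-set, and $\I_w^n=0$ by $(*)$.

Define an automorphism of the group $\g^N(K)$, for all $N\leq\infty$ and compatibly with reduction, by
\[ \Phi(\rho)=\rho+\ell^e\rho(t)\gamma. \]
We claim that it is an automorphism of $(\g^N(K);\Cc^N)$. It suffices to treat finite $N$. The group $A=K^\times/\ell^N$ is generated by $t,a,\zeta$. Let $R\subset\bigwedge^2A$ be generated by the elements $x\wedge(1-x)$, so that $(\rho,\rho')$ is a C-pair exactly when $\rho\wedge\rho'$ kills $R$.

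If $x$ and $1-x$ are units, then $x\wedge(1-x)$ is a multiple of $\zeta\wedge a$. Otherwise it is $0$ or $x\wedge(-1)$. Taking $x=\zeta$ and $x=t^{-1}$, we find
\[ R=\langle\,\zeta\wedge a,\ (-1)\wedge t\,\rangle. \]
Now $\Phi$ is the transpose of the automorphism $x\mapsto x\,t^{\ell^e\gamma(x)}$ of $A$. This automorphism fixes $(-1)\wedge t$ and sends $\zeta\wedge a$ to $\zeta\wedge a+\zeta^{\ell^e}\wedge t$. As $\zeta^{\ell^e}=\pm1$, it maps $R$ onto $R$, and the claim follows.

Finally, let $\sigma\in\I_v^n$ be $v$ modulo $\ell^n$, and suppose that $\Phi(\sigma)=\sigma+\ell^e\gamma$ lies in $\I_u^n$. Reducing modulo $\ell$ gives $\bar\sigma\in\I_u^1$, so $u\geq v_{\bar\sigma}=v$. Write $u=w\circ v$. Then $\I_w^n$ contains $\ell^e\gamma$, which is non-zero at level $n$ since $e<n$. By $(*)$, $u$ fails (V2). So $\Phi(\sigma)\notin\Ivis^n(K)$.

\smallskip\noindent\emph{Proof of (2).}
Let $\mu_{2\ell^N}\subset K$. If $v$ is $n$-visible and $\sigma\in\I_v^n$, then $(\mathrm{L}_N)$ holds, because $\I_v^N\to\I_v^n$ and $\D_v^N\to\g^n(Kv)$ are surjective.

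Conversely, let $N\geq2n-1$ and let $\sigma$ satisfy $(\mathrm{L}_N)$. Reduce the witnesses to level $m=2n-1$ and apply Lemma \ref{key} with $c=n-1$. We get $w$ with $\sigma\in\I_w^n$ such that $\g^j(Kw)$ is not a C-set for some $j\leq n$. By Lemma \ref{level}(1), $\g^n(Kw)$ is not a C-set, so neither is $\D_{v_\sigma}^n\supset\D_w^n$. Thus $v_\sigma$ has an $n$-visible refinement by Lemma \ref{finest}(3), and $\sigma\in\Ivis^n(K)$.

Now let $N\leq2n-2$ and $K=\mathbb{C}(s)$. A valuation of $K$ with non-zero inertia group has algebraically closed residue field, by Abhyankar's inequality. So $\Ivis^n(K)\subset\{0\}$. Let $\rho_0,\rho_1\in\g^N(K)$ be the orders of vanishing at $s=0$ and $s=1$, so that $[\rho_0,\rho_1](s)=1$. The elements
\[ \sigma'=\ell^{n-1}\rho_0,\qquad\tau_1'=\rho_0,\qquad\tau_2'=\ell^{n-1}\rho_1 \]
show that the non-zero element $\pi_n\sigma'$ satisfies $(\mathrm{L}_N)$. \qed

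\begin{remark}
For $\ell=2$, the proof of (1) is unchanged if $\g^m(K)$ is taken to be $\Hom(K^\times,\Lambda_m)$, as in \cite{Top16}.
\end{remark}

\section{Quasi-Divisorial Valuations}

The residue fields which occur in geometry and arithmetic need no roots of unity, because of the following lemma.

\begin{lemma}\label{two}
Let $v$ satisfy (V1), and suppose that $Kv$ has two distinct valuations $w_1,w_2$ with value group $\Z$. Then $(\I_v^n,\D_v^n)$ is a polar pair.
\end{lemma}
\begin{proof}
The group $\g^n(Kv)$ is non-zero. By Lemmas \ref{cent} and \ref{approx}, its center lies in $\Cen(\I_{w_1}^n)\cap\Cen(\I_{w_2}^n)=\D_{w_1}^n\cap\D_{w_2}^n=0$. Now apply Lemmas \ref{cent} and \ref{res}(3) to $v$.
\end{proof}

\subsection{Proof of Theorem \ref{E}}
We use the dimension count of \cite{Pop10} and \cite[\S5]{Top16}. In case (i), let $r(v)$ be the rational rank of $vK/vk$ and put $\delta(v)=\trdeg(Kv|kv)$. In case (ii), let $r(v)$ be the rational rank of $vK$ and $\delta(v)$ the Kronecker dimension of $Kv$. The rank of $\I_v^n$ is $\dim vK/\ell$, which is at most $r(v)$.

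Abhyankar's inequality \cite[Theorem 3.4.3]{EP05}, over $k$ or over the prime field, gives $r(v)+\delta(v)\leq d$. If equality holds, then $Kv$ is finitely generated over $kv$, resp.\ over its prime field, and $vK/vk$, resp.\ $vK$, is isomorphic to $\Z^{r(v)}$. In that case $\I_v^n$ has rank $r(v)$. Equality for $w$ implies equality for each $v\leq w$, as one sees by applying the inequality to $v$ and to the valuation induced by $w$ on $Kv$.

\smallskip\noindent$(1)\Rightarrow(2)$.
The field $Kv$ is of the same kind as $K$, of dimension $d-1$. Composing $v$ with $d-2$ successive prime divisors gives $w\geq v$ which satisfies (V1), with $r(w)=d-1$ and $\delta(w)=1$. Lemma \ref{two} applies to both $v$ and $w$. Take $(I',D')=(\I_w^n,\D_w^n)$.

\smallskip\noindent$(2)\Rightarrow(1)$.
By Theorem \ref{C}(2), the two pairs come from $n$-visible valuations $v$ and $w$, and $v=v_I\leq w$ by Lemma \ref{one}. If $\delta(w)=0$, then $Kw$ is algebraically closed or algebraic over a finite field, and (V2) fails. So $\delta(w)\geq1$, while $r(w)\geq d-1$. Hence equality holds in Abhyankar's inequality for $w$, and so for $v$. As $I$ has rank $1$, we get $r(v)=1$ and $\delta(v)=d-1$, and $v$ is quasi-divisorial. \qed

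\subsection{Proof of Theorem \ref{F}}
Let $K|k$ be as in the theorem and put $q=\ell^n$. We need a form of the Bauer-Schmidt theorem on split divisors (compare \cite[\S6]{Hol10}), and we include a proof.

\begin{lemma}\label{bauer}
Let $x,y\in K^\times$ with $y\notin x^{\Z}K^{\times q}$. There is a quasi-divisorial valuation $v$ of $K$ with $x\in U_v^1K^{\times q}$ and $y\notin U_v^1K^{\times q}$.
\end{lemma}
\begin{proof}
Let $L=K(z)$ with $z^q=x$, and let $M=L(\sqrt[q]{y})$. By Kummer theory $M\neq L$. Choose a separating transcendence basis $t_1,\dots,t_d$ of $K|k$, and put $F=k(t_1,\dots,t_{d-1})$. We have $\mathrm{d}\log(zt_d)-\mathrm{d}\log z=\mathrm{d}\log t_d$. So for some $b\in\{1,t_d\}$ and $s=zb$, the forms $\mathrm{d}t_1,\dots,\mathrm{d}t_{d-1},\mathrm{d}s$ are a basis of $\Omega_{M|k}$. Then $s$ is transcendental over $F$, and $M|F(s)$ is finite and separable.

Since $d\geq2$, the field $F$ is Hilbertian \cite[Chapter 13]{FJ08}. So there is $a\in F^\times$ such that the place $s=a$ of $F(s)$ has a unique prolongation to $M$. Let $w$ and $v$ be its restrictions to $L$ and $K$. Then $v$ is a place of the one-variable function field $K|F$, so it is quasi-divisorial. Also $x(b/a)^q=(s/a)^q\in U_v^1$. If $y\in U_v^1K^{\times q}$, then $X^q-y$ splits over the completion of $L$ at $w$, by Hensel's lemma. Then $w$ has $[M:L]>1$ prolongations to $M$, a contradiction.
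\end{proof}

Let $\Phi$ be an automorphism as in Theorem \ref{F}, and let $v$ be quasi-divisorial. As $\Phi$ permutes the polar pairs, it maps $(\I_v^n,\D_v^n)$ to $(\I_{v'}^n,\D_{v'}^n)$ for some $n$-visible $v'$. Since $\Phi$ is a scalar modulo $\ell$, we have $\I_{v'}^1=\I_v^1$, so $v'=v$ by Lemma \ref{one}. Thus $\Phi(\D_v^n)=\D_v^n$.

By Pontryagin duality, $\Phi$ is the transpose of an automorphism $\alpha$ of $A=K^\times/q$, and $\alpha$ preserves the image of $U_v^1$ for every quasi-divisorial $v$. By Lemma \ref{bauer}, $\alpha(x)\in\langle x\rangle$ for all $x\in A$. The $\Lambda_n$-module $A$ is free, because $k^\times$ is divisible and $K^\times/k^\times$ is torsion-free. Applying this property of $\alpha$ to the elements of a basis and to their pairwise products shows that $\alpha$ is a scalar. \qed

\subsection{Reconstruction Modulo \texorpdfstring{$\ell^n$}{powers of l}}
Let $K$ and $L$ be two fields as in Theorem \ref{F}, with perfect closures $K^i$ and $L^i$. Call an isomorphism $\alpha:K^\times/\ell^n\to L^\times/\ell^n$ \emph{compatible} if $\alpha\otimes\alpha$ identifies the subgroups generated by the tensors $x\otimes(1-x)$. Equivalently, $\alpha$ extends to an isomorphism of Milnor K-rings modulo $\ell^n$. Passing to the perfect closure does not change these data, so each field isomorphism $\varphi:K^i\to L^i$ induces a compatible isomorphism $\varphi_*$.

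\begin{corollary}\label{cor}
Let $\alpha$ be compatible. If $\alpha$ agrees modulo $\ell$ with a scalar multiple of $\varphi_*$, then $\alpha=\epsilon\varphi_*$ for some $\epsilon\in\Lambda_n^\times$.
\end{corollary}
\begin{proof}
A pair $(\sigma,\tau)$ is a C-pair exactly when $\sigma\otimes\tau-\tau\otimes\sigma$ kills all $x\otimes(1-x)$. So Theorem \ref{F} applies to the transpose of $\varphi_*^{-1}\alpha$.
\end{proof}

The main theorem of the recent preprint \cite{OAI26} states that for $n=1$ every compatible isomorphism is a scalar multiple of some $\varphi_*$. Granting that theorem, Corollary \ref{cor} gives the same statement for every $n$. Nothing else in this paper depends on it.

\begin{thebibliography}{MMS04}

\bibitem[AEJ87]{AEJ87} J. Arason, R. Elman and B. Jacob, \emph{Rigid elements, valuations, and realization of Witt rings}, J. Algebra \textbf{110} (1987), 449--467.

\bibitem[Bog91]{Bog91} F. Bogomolov, \emph{On two conjectures in birational algebraic geometry}, Algebraic geometry and analytic geometry (Tokyo, 1990), Springer, 1991, 26--52.

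\bibitem[BT02]{BT02} F. Bogomolov and Y. Tschinkel, \emph{Commuting elements in Galois groups of function fields}, Motives, polylogarithms and Hodge theory, Part I, International Press, 2002, 75--120.

\bibitem[EM12]{EM12} I. Efrat and J. Min\'a\v{c}, \emph{Small Galois groups that encode valuations}, Acta Arith. \textbf{156} (2012), 7--17.

\bibitem[EK98]{EK98} A. Engler and J. Koenigsmann, \emph{Abelian subgroups of pro-$p$ Galois groups}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2473--2485.

\bibitem[EP05]{EP05} A. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[FJ08]{FJ08} M. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Hol10]{Hol10} A. Holschbach, \emph{A Chebotarev-type density theorem for divisors on algebraic varieties}, arXiv:1006.2340.

\bibitem[MMS04]{MMS04} L. Mah\'e, J. Min\'a\v{c} and T. Smith, \emph{Additive structure of multiplicative subgroups of fields and Galois theory}, Doc. Math. \textbf{9} (2004), 301--355.

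\bibitem[OAI26]{OAI26} OpenAI, \emph{Reconstruction of function fields from mod-$\ell$ Milnor K-theory}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem[Pop10]{Pop10} F. Pop, \emph{Pro-$\ell$ abelian-by-central Galois theory of prime divisors}, Israel J. Math. \textbf{180} (2010), 43--68.

\bibitem[Top16]{Top16} A. Topaz, \emph{Abelian-by-central Galois groups of fields II: definability of inertia/decomposition groups}, Israel J. Math. \textbf{215} (2016), 713--748. Numbering follows arXiv:1503.04368.

\bibitem[Top17]{Top17} A. Topaz, \emph{Commuting-liftable subgroups of Galois groups II}, J. Reine Angew. Math. \textbf{730} (2017), 65--133. Numbering follows arXiv:1208.0583.

\bibitem[Top19]{Top19} A. Topaz, \emph{Recovering function fields from their integral $\ell$-adic cohomology with the Galois action}, arXiv:1910.03563.

\bibitem[War81]{War81} R. Ware, \emph{Valuation rings and rigid elements in fields}, Canad. J. Math. \textbf{33} (1981), 1338--1355.

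\end{thebibliography}
\end{document}
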